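\documentclass[a4paper,10pt,reqno]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cext}{\circledcirc}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{On the Bazzoni--Marrero theorems in locally conformal symplectic geometry}
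\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the main results of Bazzoni and Marrero on locally conformal symplectic structures of the first kind. Their structure theorem for manifolds is obtained from an orbit--stabilizer argument, for which a closed leaf suffices. Their theorem on a four-dimensional nilmanifold with no locally conformal K\"ahler metric is obtained from the vanishing of one cup product. Here the maximum principle and the Fredholm alternative for a scalar operator replace the existence of K\"ahler metrics on surfaces, and neither the Atiyah--Singer theorem nor formality is used. Their description of locally conformal symplectic nilpotent Lie groups is obtained from Cartan's formula and one reduction lemma, which also proves the required theorem of Medina and Revoy.
\end{abstract}

\noindent{\small\textsf{\textbf{MSC classification [2020]}}: 53D05, 53D10, 53C12, 22E25, 32J15}

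\noindent{\small\textsf{\textbf{Key words}}: Locally conformal symplectic structure, mapping torus, nilmanifold, complex surface, cup product, double extension.}

\tableofcontents

\section{Introduction}

A non-degenerate $2$-form $\Phi$ on a manifold $M$ of dimension at least $4$ is \emph{locally conformal symplectic} (lcs) if $d\Phi=\omega\wedge\Phi$ for a closed $1$-form $\omega$, its Lee form. The notion goes back to Lee \cite{Lee}. Following Vaisman \cite{Va}, the structure is \emph{of the first kind} if some vector field $U$, called anti-Lee, preserves $\Phi$ and has $\omega(U)=1$. The form $\eta=-\imath_U\Phi$ then restricts to a contact form on each leaf of the foliation $\ker\omega$.

Bazzoni and Marrero \cite{BM} proved five theorems on these structures, labelled A to E. Theorems A, B and E are the three independent main results, while C and D are steps towards E. We prove all five and keep the original letters. No result of \cite{BM} is used in the proofs.

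The first theorem describes the global structure of $M$. Banyaga \cite{Ba1} had shown that a compact lcs manifold of the first kind fibres over the circle, after a perturbation of $\omega$. In the following statement the given forms are kept.

\medskip
\noindent{\bf Theorem A}
\textit{Let $(\omega,\eta)$ be an lcs structure of the first kind on a connected manifold $M$. Suppose that $U$ is complete, with flow $\Psi$, and that some leaf $L$ of $\ker\omega$ is compact, or merely closed in $M$. Then the leaves are the sets $\Psi_t(L)$, each $\Psi_t\colon L\to\Psi_t(L)$ is a strict contactomorphism, and one of the following holds.
\begin{enumerate}
\item The map $(x,t)\mapsto\Psi_t(x)$ is an isomorphism $L\times\bR\to M$. In particular $\omega$ is exact, that is, the structure is globally conformal symplectic.
\item For some $c>0$ the map $\phi=\Psi_c|_L$ is a strict contactomorphism of $L$, and $(x,t)\mapsto\Psi_t(x)$ induces an isomorphism from the mapping torus $L_{(\phi,c)}$ to $M$. In particular $M$ is compact if $L$ is.
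\end{enumerate}}

The proof in \cite{BM} builds a product neighbourhood of $L$ by compactness, propagates it through $M$, and puts a manifold structure on the leaf space. We omit these steps and look only at the orbit and the stabilizer of $L$ under the flow. The use of a transverse flow that permutes the leaves is classical in foliation theory; see \cite{Im}, and \cite{GMP} for the cosymplectic analogue of Theorem A.

The second theorem concerns locally conformal K\"ahler (lcK) metrics, that is, Hermitian metrics on a complex manifold whose fundamental form is lcs. Ornea and Verbitsky \cite{OV} asked for a compact lcs manifold without such a metric, and Bande and Kotschick \cite{BK} found examples of the form $N\times S^1$.

\medskip
\noindent{\bf Theorem B}
\textit{Some compact $4$-dimensional nilmanifold carries an lcs structure of the first kind, is not diffeomorphic to $N\times S^1$ for any $3$-manifold $N$, and has no complex structure. In particular it has no lcK metric.}
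\medskip

The difficulty is to exclude complex structures that are not left-invariant. For nilmanifolds of this type, Fern\'andez, Gotay and Gray \cite{FGG} did so with Kodaira's classification of surfaces. The argument in \cite{BM,BM0} combines two theorems: a compact complex surface with even $b_1$ is K\"ahler (see \cite{Bu,La}), and a K\"ahler nilmanifold is a torus \cite{BG,Ha}. A separate argument, based on Mal'cev's theory, excludes products. Cirici and Wilson \cite[Corollary 4.9]{CW} avoid both the classification and the K\"ahler metric. They deduce Hodge decompositions from the Atiyah--Singer and signature theorems, conclude that a surface with even $b_1$ is formal, and invoke the non-formality of nilmanifolds other than tori.

We check by hand that the example has $b_1=2$ and zero cup product on $H^1$. This one property excludes both a circle factor and a complex structure. For the latter we need only the $dd^c$-lemma for $(1,1)$-forms, which we prove in full from the maximum principle, the Fredholm alternative and Stokes' theorem. That lemma and the parity argument behind it are known. They come from Gauduchon's approach to surfaces \cite{Ga}, and versions appear in \cite{Bu,La,Te} and \cite[Section 2.2]{OVV}. The cup product on $H^1$ is also a familiar obstruction to K\"ahler metrics \cite{JR}. The simplification is that these two ingredients are enough.

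The last theorem concerns left-invariant structures. The extensions it refers to are defined in Sections \ref{sec:ext} and \ref{sec:int}.

\medskip
\noindent{\bf Theorem E}
\textit{Let $G$ be a simply connected nilpotent Lie group of dimension $2n+2$ with a left-invariant lcs structure whose Lee form is not zero. Then $G$ is a nilpotent lcs extension of a simply connected symplectic nilpotent Lie group $S$, and $S$ arises from the abelian group $\bR^2$ by $n-1$ nilpotent symplectic double extensions.}
\medskip

The proof in \cite{BM} uses Dixmier's vanishing theorem \cite{Di}, unimodularity, the description of the centre of a contact Lie algebra, two successive correspondences, and the theorem of Medina and Revoy \cite{MR}. Origlia \cite{Or} replaces Dixmier's theorem by a spectral criterion and keeps the unimodularity argument and the correspondences. Centres of lcs Lie algebras are studied further in \cite{ABP}. Here three applications of Cartan's formula show that the structure is of the first kind with central Lee vector. The first is the usual homotopy argument for the vanishing of Lie algebra cohomology, and the second is an identity found in \cite{Ba2,ABP}. We then use the reduction by a central line of Medina and Revoy, in a form that yields both kinds of extension from the same computation.

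The sections follow the order of \cite{BM}:
\begin{itemize}
\item Section \ref{sec:pre} contains the definitions and the two facts from analysis that we quote;
\item Section \ref{sec:ex} proves Theorem B;
\item Section \ref{sec:fol} proves Theorem A;
\item Section \ref{sec:alg} treats Lie algebras, and Section \ref{sec:grp} deduces Theorem E, as well as Theorems C and D.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

Manifolds are smooth, second countable and without boundary. Forms and Lie algebras are real, and simply connected spaces are connected.

\subsection{Lcs structures of the first kind}\label{sec:first}

For a closed $1$-form $\omega$ put $d_\omega=d-\omega\wedge\cdot\,$, so that the lcs condition reads $d_\omega\Phi=0$. Cartan's formula becomes
\begin{equation}\label{cartan}
d_\omega\imath_X+\imath_Xd_\omega=\Lie_X-\omega(X).
\end{equation}
The \emph{Lee vector field} $V$ is defined by $\imath_V\Phi=\omega$.

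We recall Vaisman's description \cite{Va} of structures of the first kind in dimension $2m$. Let $\Lie_U\Phi=0$, $\omega(U)=1$ and $\eta=-\imath_U\Phi$. Applying \eqref{cartan} to $\Phi$ gives $\Phi=d\eta-\omega\wedge\eta$. The definitions of $\eta$ and $V$, and contraction of this equation with $U$ and $V$, give
\begin{equation}\label{UV}
\omega(U)=\eta(V)=1,\qquad \omega(V)=\eta(U)=0,\qquad \imath_Ud\eta=\imath_Vd\eta=0.
\end{equation}
Since $\Phi^m$ vanishes nowhere, it follows that
\begin{equation}\label{pair}
d\omega=0,\qquad (d\eta)^m=0,\qquad \omega\wedge\eta\wedge(d\eta)^{m-1}\ \text{is a volume form}.
\end{equation}
Conversely, assume \eqref{pair}. Then $\ker d\eta$ is a plane field on which $\omega$ and $\eta$ are independent, so \eqref{UV} defines $U$ and $V$. We get $\Lie_U\omega=\Lie_U\eta=0$, and $d_\omega\eta$ is an lcs form of the first kind.

We therefore write a structure of the first kind, with $U$ fixed, as a pair $(\omega,\eta)$ satisfying \eqref{pair}. An \emph{isomorphism} is a diffeomorphism that matches both forms. By \eqref{pair}, the restriction $\eta_L$ of $\eta$ to a leaf $L$ of $\ker\omega$ is a contact form.

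\begin{example}\label{torus}
If $\theta$ is a contact form on $L$, then $(dt,\theta)$ satisfies \eqref{pair} on $L\times\bR$. Let $\phi$ be a \emph{strict contactomorphism} of $L$, that is, a diffeomorphism with $\phi^*\theta=\theta$, and let $c>0$. The pair $(dt,\theta)$ descends to the \emph{mapping torus} $L_{(\phi,c)}$, the quotient of $L\times\bR$ by the $\bZ$-action generated by $(x,t)\mapsto(\phi(x),t-c)$.
\end{example}

\subsection{Extensions of symplectic Lie algebras}\label{sec:ext}

The preceding notions apply to left-invariant forms on a Lie group, and hence to its Lie algebra $\fg$. For $\alpha\in\fg^*$ and $\Phi\in\Lambda^2\fg^*$ we have
\[
d\alpha(X,Y)=-\alpha([X,Y]),\qquad d\Phi(X,Y,W)=-\Phi([X,Y],W)-\Phi([Y,W],X)-\Phi([W,X],Y).
\]
For an endomorphism $D$ put $(D^*\Phi)(X,Y)=\Phi(DX,Y)+\Phi(X,DY)$. Thus $\Lie_X\Phi=-(\ad_X)^*\Phi$.

Let $\fs$ be a Lie algebra with a symplectic form $\sigma$, that is, a closed non-degenerate $2$-form. Take a closed $2$-form $\tau$, a $1$-form $\lambda$ and a derivation $D$ of $\fs$. On $\bR Z\oplus\fs\oplus\bR U$, declare $Z$ central and set
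\begin{equation}\label{bracket}
[X,Y]=\tau(X,Y)Z+[X,Y]_\fs,\qquad [U,X]=\lambda(X)Z+DX\qquad(X,Y\in\fs).
\end{equation}
The first formula defines the central extension $\bR\cext_\tau\fs$. We require $\ad_U$ to be a derivation of it, so that \eqref{bracket} defines the Lie algebra $(\bR\cext_\tau\fs)\rtimes_{\ad_U}\bR$. Let $Z^*$ and $U^*$ be the coordinates along $Z$ and $U$, and extend forms on $\fs$ by zero.

\begin{definition}\label{def:ext}
The Lie algebra \eqref{bracket} is called
\begin{enumerate}
\item a \emph{symplectic double extension} of $(\fs,\sigma)$ if $\tau=-D^*\sigma$ and it is given the form $Z^*\wedge U^*+\sigma$;
\item an \emph{lcs extension} of $(\fs,\sigma)$ if $\tau=\sigma$, $\lambda=0$, $D^*\sigma=0$ and it is given the pair $(\omega,\eta)=(U^*,Z^*)$.
\end{enumerate}
Either extension is called \emph{nilpotent} if $\fs$ and $D$ are nilpotent.
\end{definition}

These are the definitions of \cite{MR} and \cite[Section 5.4]{BM}. In the latter, a double extension is labelled by the derivation $-D$ and the vector $Z_1$ with $\lambda=-\imath_{Z_1}\sigma$. For an lcs extension, $D^*\sigma=0$ already makes $\ad_U$ a derivation. Moreover $d\omega=0$ and $d\eta=-\sigma$, so \eqref{pair} holds and the Lee vector is $Z$.

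\subsection{Scalar elliptic operators}

\begin{theorem}\label{elliptic}
On a compact connected Riemannian manifold $M$, let $P=\Delta+Y$, where $\Delta=\operatorname{div}\operatorname{grad}$ and $Y$ is a smooth vector field.
\begin{enumerate}
\item If $Pf\geq0$, then $f$ is constant.
\item The image of $P\colon C^\infty(M)\to C^\infty(M)$ has codimension one.
\end{enumerate}
\end{theorem}

Part 1 is Hopf's maximum principle \cite[Theorem 3.5]{GT}, and it gives $\ker P=\bR$. Part 2 is then the Fredholm alternative together with elliptic regularity, because $P\colon W^{2,2}\to L^2$ is a compact perturbation of the isomorphism $\Delta-1$; see \cite[Chapter 5]{Ta}.

\section{A compact lcs nilmanifold with no complex structure}\label{sec:ex}

\subsection{The example}

Let $G=\bR^3\rtimes\bR$, where $t\in\bR$ acts by the unipotent map
\[
A_t(x,y,z)=\left(x,\ y+tx,\ z+ty+\tfrac12t^2x\right).
\]
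Thus $(v,t)(v',t')=(v+A_tv',t+t')$. The group $G$ is nilpotent and simply connected, and $\Gamma=\bZ^3\rtimes2\bZ$ is a lattice in it. The nilmanifold $M_0=\Gamma\backslash G$ is a $3$-torus bundle over the circle. The forms
\[
e^1=dt,\qquad e^2=dx,\qquad e^3=dy-t\,dx,\qquad e^4=dz-t\,dy+\tfrac12t^2dx
\]
are left-invariant, since the last three are the components of $A_{-t}\,dv$. They give a coframe on $M_0$ with
\[
de^1=de^2=0,\qquad de^3=-e^1\wedge e^2,\qquad de^4=-e^1\wedge e^3.
\]

\begin{lemma}\label{example}
The manifold $M_0$ has an lcs structure of the first kind with non-exact Lee form. Moreover $b_1(M_0)=2$, and the cup product of any two classes in $H^1(M_0;\bR)$ is zero.
\end{lemma}

\begin{proof}
The pair $(\omega,\eta)=(e^2,e^4)$ satisfies \eqref{pair}. An element of $H^1(M_0;\bR)=\Hom(\Gamma,\bR)$ vanishes on $(A_2-1)\bZ^3=0\times2\bZ\times2\bZ$, which consists of commutators. Hence $b_1\leq2$. The closed forms $dt$ and $dx$ have independent periods, so their classes form a basis of $H^1$. Their product $e^1\wedge e^2=-de^3$ is exact.
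\end{proof}

\subsection{The cup product of a complex surface}

Let $(M,J)$ be a compact connected complex surface. Choose any Hermitian metric, let $\Omega$ be its fundamental form, and put $\Lambda\tau=\langle\tau,\Omega\rangle$ for a $2$-form $\tau$. For a $1$-form $\gamma$ put $J\gamma=-\gamma\circ J$. Then $\gamma\wedge J\gamma$ has type $(1,1)$ and $\Lambda(\gamma\wedge J\gamma)=|\gamma|^2$. Consequently the operator
\[
Pf=\Lambda\,dJdf
\]
has the same principal symbol as $\Delta$. It kills constants, so Theorem \ref{elliptic} applies to it.

Let $\cZ$ be the space of $1$-forms $\gamma$ such that $d\gamma$ has type $(1,1)$. As $J$ is integrable, this condition says that $\bar\partial\gamma^{0,1}=0$. Since $(J\gamma)^{0,1}=i\gamma^{0,1}$, the space $\cZ$ is stable under $J$.

\begin{lemma}[$dd^c$-lemma]\label{ddc}
If $b_1(M)$ is even, then for each $\gamma\in\cZ$ there is a function $h$ with $d\gamma=dJdh$.
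\end{lemma}

\begin{proof}
We first show that an exact $(1,1)$-form $\tau$ with $\Lambda\tau=0$ is zero. At each point $\tau$ can be diagonalized with respect to $\Omega$, and its eigenvalues are $a$ and $-a$ for some real $a$. Thus $\tau\wedge\tau=-a^2\,\Omega^2$. Stokes' theorem gives $\int_M\tau\wedge\tau=0$, so $\tau=0$.

The subspace $\cB=\{df+Jdh \mid f,h\in C^\infty(M)\}$ of $\cZ$ is stable under $J$, so $\cZ/\cB$ is a complex vector space. Consider
\begin{equation}\label{sequence}
0\longrightarrow H^1(M;\bR)\longrightarrow\cZ/\cB\longrightarrow C^\infty(M)/\im P,
\end{equation}
where the maps are induced by the inclusion of closed forms and by $\gamma\mapsto\Lambda d\gamma$. Their composition is zero, and we claim that the sequence is exact. If $df+Jdh$ is closed, then $Ph=0$, so $h$ is constant and the form is exact. If $\gamma\in\cZ$ and $\Lambda d\gamma=Ph$, then $d(\gamma-Jdh)=0$ by the first paragraph, so $\gamma$ is closed modulo $\cB$. This proves the claim.

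The last space in \eqref{sequence} has dimension one. Hence the real dimension of $\cZ/\cB$ is $b_1$ or $b_1+1$. Being even, it equals $b_1$. Every $\gamma\in\cZ$ is therefore the sum of a closed form and some $Jdh$.
\end{proof}

\begin{proposition}\label{cup}
If $b_1(M)$ is even and positive, then some two classes in $H^1(M;\bR)$ have non-zero cup product.
\end{proposition}

\begin{proof}
Let $\alpha$ be a closed $1$-form that is not exact. As $J\alpha\in\cZ$, Lemma \ref{ddc} gives $dJ\alpha=dJdh$. Put $\beta=\alpha-dh$. Then $\beta$ is not identically zero, and both $\beta$ and $J\beta$ are closed. If the $(1,1)$-form $\beta\wedge J\beta$ were exact, Lemma \ref{ddc} would give $\beta\wedge J\beta=dJdu$, so that $Pu=|\beta|^2\geq0$. Then $u$ would be constant and $\beta=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{example} and Proposition \ref{cup}, the lcs nilmanifold $M_0$ has no complex structure. Suppose that $M_0\cong N\times S^1$. By the K\"unneth formula, $b_1(N)=1$ and the generators of $H^1(N;\bR)$ and $H^1(S^1;\bR)$ have non-zero cup product. This contradicts Lemma \ref{example}.
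\end{proof}

\section{Global structure of an lcs manifold with a closed leaf}\label{sec:fol}

\begin{proof}[Proof of Theorem A]
The flow $\Psi$ preserves $\omega$ and $\eta$. It therefore permutes the leaves and maps them onto one another by strict contactomorphisms. For any leaf $K$, define $F_K\colon K\times\bR\to M$ by $F_K(x,t)=\Psi_t(x)$. Since $\omega(U)=1$ and $\eta(U)=0$, we have
\begin{equation}\label{pullback}
F_K^*\omega=dt,\qquad F_K^*\eta=\eta_K.
\end{equation}
So $F_K$ pulls the volume form in \eqref{pair} back to a volume form, and it is a local diffeomorphism. Its image is thus open, and it is the union of the leaves in the orbit of $K$. Distinct orbits give disjoint open sets, and these cover the connected manifold $M$. Hence there is only one orbit, and $F_L$ is onto.

Fix $x_0\in L$. The stabilizer of $L$ is
\[
\Pi=\{t\in\bR\mid\Psi_t(L)=L\}=\{t\in\bR\mid\Psi_t(x_0)\in L\}.
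\]
It is a subgroup by the first description and closed by the second. If $\Pi=\bR$, then $M=L$, which is impossible because a leaf has measure zero. Hence $\Pi=\{0\}$ or $\Pi=c\bZ$ with $c>0$.

Finally, $F_L(x,t)=F_L(x',t')$ holds exactly when $t'-t\in\Pi$ and $x=\Psi_{t'-t}(x')$. If $\Pi=\{0\}$, then $F_L$ is a bijection. If $\Pi=c\bZ$, then $F_L$ induces a bijection $L_{(\phi,c)}\to M$, where $\phi=\Psi_c|_L$. A bijective local diffeomorphism is a diffeomorphism, and by \eqref{pullback} it is an isomorphism for the structures of Example \ref{torus}.
\end{proof}

\section{Lcs Lie algebras}\label{sec:alg}

\subsection{Reduction by a central vector}

\begin{lemma}\label{reduction}
Let $\Phi$ be a non-degenerate $2$-form on a Lie algebra $\fg$.
\begin{enumerate}
\item If $\Phi$ is symplectic and $\fg$ has non-zero centre, then $\fg$ is a symplectic double extension.
\item If $\Phi$ is lcs of the first kind with central Lee vector, then $\fg$ is an lcs extension.
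\end{enumerate}
If $\fg$ is nilpotent, the extension is nilpotent in both cases.
\end{lemma}

\begin{proof}
In case 1, take a central $Z\neq0$ and any $U$ with $\Phi(Z,U)=1$, and put $\varepsilon=0$. In case 2, let $Z$ be the Lee vector and $U$ the anti-Lee vector, and put $\varepsilon=1$. In both cases $\alpha=\imath_Z\Phi$ satisfies
\[
\alpha(Z)=0,\qquad\alpha(U)=1,\qquad d\Phi=\varepsilon\,\alpha\wedge\Phi.
\]
Since $\Lie_Z=0$, we get $d\alpha=-\imath_Zd\Phi=\varepsilon\,\alpha\wedge\alpha=0$. So $\ker\alpha$ contains $[\fg,\fg]$.

Let $\fs$ be the $\Phi$-orthogonal complement of $\langle Z,U\rangle$ and let $\Phi_\fs=\Phi|_\fs$. Then
\[
\fg=\bR Z\oplus\fs\oplus\bR U,\qquad U^*=\alpha,\qquad Z^*=\Phi(\cdot,U),\qquad\Phi=Z^*\wedge U^*+\Phi_\fs.
\]
Give $\fs$ the bracket of $\ker\alpha/\bR Z$. The restriction of $\Phi$ to $\ker\alpha$ is closed and has kernel $\bR Z$, so $\Phi_\fs$ is symplectic. The derivation $\ad_U$ of $\ker\alpha$ kills $Z$ and induces a derivation $D$ of $\fs$. If $\fg$ is nilpotent, so are $\fs$ and $D$. The bracket of $\fg$ now has the form \eqref{bracket}, with
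\[
\tau(X,Y)=\Phi([X,Y],U),\qquad\lambda(X)=\Phi([U,X],U).
\]
Evaluating $d\Phi=\varepsilon\,\alpha\wedge\Phi$ on $(X,Y,U)$, for $X,Y\in\fs$, gives
\[
\tau=-D^*\Phi_\fs-\varepsilon\,\Phi_\fs.
\]

In case 1, this says that $\fg$ is a double extension of $(\fs,\Phi_\fs)$. In case 2, evaluate $\Lie_U\Phi=0$ on $(X,Y)$ and on $(X,U)$ to get $D^*\Phi_\fs=0$ and $\lambda=0$. Then $\tau=-\Phi_\fs$ and $(U^*,Z^*)=(\omega,\eta)$, so $\fg$ is an lcs extension of $(\fs,-\Phi_\fs)$.
\end{proof}

\subsection{The nilpotent case}

\begin{proposition}\label{nilpotent}
An lcs structure $(\Phi,\omega)$ with $\omega\neq0$ on a nilpotent Lie algebra $\fg$ is of the first kind, and its Lee vector $V$ is central.
\end{proposition}

\begin{proof}
For each $X\in\fg$, the operator $\Lie_X$ on $\Lambda^\bullet\fg^*$ is nilpotent because $\ad_X$ is. It commutes with $d_\omega$ because $\Lie_X\omega=0$.

Choose $X$ with $\omega(X)=1$. By \eqref{cartan}, $d_\omega\imath_X\Phi=(\Lie_X-1)\Phi$. Hence
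\[
\Phi=d_\omega\eta,\qquad\text{where}\quad\eta=(\Lie_X-1)^{-1}\imath_X\Phi.
\]

Define $U$ by $\imath_U\Phi=-\eta$. By \eqref{cartan}, $\Lie_U\Phi=(\omega(U)-1)\Phi$. A nilpotent operator has no non-zero eigenvalue, so $\omega(U)=1$ and $\Lie_U\Phi=0$. Thus the structure is of the first kind.

The ideal $\fh=\ker\omega$ is not zero. The last non-zero term of $\fh\supset[\fg,\fh]\supset[\fg,[\fg,\fh]]\supset\cdots$ provides a central vector $Z\neq0$ with $\omega(Z)=0$. By \eqref{cartan},
\[
\imath_Z\Phi=\imath_Zd_\omega\eta=-d_\omega(\eta(Z))=\eta(Z)\,\omega.
\]
So $Z=\eta(Z)V$, and $V$ is central.
\end{proof}

\section{Lcs Lie groups}\label{sec:grp}

\subsection{Integration of the extensions}\label{sec:int}

Let $S$ be the simply connected group with Lie algebra $\fs$. The group version of \eqref{bracket} is
\begin{equation}\label{group}
(\bR\cext_\varphi S)\rtimes\bR.
\end{equation}
Here $\bR\cext_\varphi S$ is $\bR\times S$ with the product $(u,s)(u',s')=(u+u'+\varphi(s,s'),ss')$, and $\varphi$ is a smooth $2$-cocycle for which this group has Lie algebra $\bR\cext_\tau\fs$. The last factor acts by the automorphisms with differentials $e^{t\ad_U}$, which exist because $\bR\times S$ is simply connected. They fix the central subgroup $\bR$ and cover the automorphisms of $S$ with differentials $e^{tD}$. The latter preserve the left-invariant form $\sigma$ exactly when $D^*\sigma=0$.

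For nilpotent $\fs$ the cocycle is explicit. The algebra $\bR\cext_\tau\fs$ is then nilpotent too. Since $Z$ is central, its Baker--Campbell--Hausdorff product has the form
\[
(uZ+X)*(u'Z+X')=\bigl(u+u'+\varphi(X,X')\bigr)Z+X*_\fs X'
\]
with $\varphi$ polynomial, and associativity is the cocycle identity on $S=(\fs,*_\fs)$.

With the left-invariant forms given by Definition \ref{def:ext}, the group \eqref{group} is called a (nilpotent) \emph{symplectic double extension} or \emph{lcs extension} of $S$. It is simply connected and has Lie algebra \eqref{bracket}. An isomorphism of Lie algebras integrates to an isomorphism of the simply connected groups, which matches the corresponding left-invariant forms. Therefore:
\begin{quote}
$(*)$\quad If the Lie algebra of a simply connected group $G$ is an extension of $\fs$ of one of these types, then $G$ is isomorphic to an extension of $S$ of the same type.
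\end{quote}
For the same reason \eqref{group} is independent of the choice of $\varphi$ up to isomorphism. In particular it agrees with the groups written with specific cocycles in \cite[Section 6.2]{BM}.

\subsection{Nilpotent groups}

\begin{proof}[Proof of Theorem E]
By Proposition \ref{nilpotent} and part 2 of Lemma \ref{reduction}, the Lie algebra of $G$ is a nilpotent lcs extension of a symplectic Lie algebra $\fs$ of dimension $2n$. A non-zero nilpotent Lie algebra has non-zero centre, so part 1 of Lemma \ref{reduction} can be applied $n-1$ times in succession, starting from $\fs$. We reach a nilpotent Lie algebra of dimension $2$, which is abelian. Now apply $(*)$ to each step.
\end{proof}

\subsection{General groups}

We close with the two remaining theorems of \cite{BM}, which were not needed above. For the second we quote, as \cite{BM} does, the general existence of $\varphi$: every real-valued $2$-cocycle on the Lie algebra of a simply connected Lie group comes from a smooth real-valued $2$-cocycle on the group \cite{TW}.

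\begin{theorem}[Theorems C and D]
Let all structures be left-invariant.
\begin{enumerate}
\item If $\bR$ acts on a Lie group $H$ by automorphisms preserving a contact form $\theta$, then $H\rtimes\bR$ is lcs of the first kind. Every simply connected lcs group of the first kind arises in this way, with $H$ simply connected.
\item An lcs extension of a symplectic group $S$ of dimension $2n$ is an lcs group of the first kind of dimension $2n+2$, with bi-invariant Lee vector field. Every simply connected group with these properties arises in this way, with $S$ simply connected.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Write the Lie algebra of $H\rtimes\bR$ as $\fh\oplus\bR U$. Let $\omega=U^*$, and let $\eta$ extend $\theta$ by $\eta(U)=0$. The action preserves $\theta$ exactly when $\eta\circ\ad_U=0$, that is, $\imath_Ud\eta=0$. Then \eqref{pair} holds. Conversely, given $(\omega,\eta)$ on $\fg$, we have $\fg=\ker\omega\rtimes_{\ad_U}\bR$. The form $\eta$ is contact on $\ker\omega$ by \eqref{pair}, and $\eta\circ\ad_U=0$ by \eqref{UV}. The simply connected group of $\fg$ is $H\rtimes\bR$, where $H$ is that of $\ker\omega$.

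2. Whenever an lcs extension \eqref{group} is defined, whether or not $S$ is simply connected, its Lie algebra satisfies \eqref{pair} with Lee vector $Z$, as noted after Definition \ref{def:ext}. The Lee vector field generates the central subgroup $\bR$, so it is bi-invariant. Conversely, a bi-invariant Lee vector field is central in the Lie algebra, and part 2 of Lemma \ref{reduction} and $(*)$ apply.
\end{proof}

\end{document}
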